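\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\GD}{P_{\mathrm{GD}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\allowdisplaybreaks

\title{Trickle-down Theorems via Site Elimination:\\ Optimal Log-Sobolev and Mixing Bounds from\\ Pairwise Spectral Influence}
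\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a connected spin system on $d$ sites, and let $\cI$ be its pairwise spectral influence matrix: $\cI(u,v)$ is the largest maximal correlation between the spins of $u$ and $v$ when all other spins are fixed. Leake and Oveis Gharan proved that $\lambda_{\max}(\cI)\le1-\eps$ implies spectral independence. Guo--Zhang and Chen--Liu strengthened this to a spectral gap of $\eps/d$ for the Glauber dynamics, which typically gives a mixing time quadratic in $d$.

We show that the same condition implies a log-Sobolev inequality and approximate tensorization of entropy with constant $O(\log(2/b)/\eps)$, where $b$ is the smallest non-zero conditional marginal of $\mu$. Hence the Glauber dynamics mixes in
\[
O\Big(\frac{d\log d}{\eps}\cdot\log\frac2b\Big)
\]
steps. Unbounded degrees, hard constraints and interactions of any order are allowed. Up to universal constants, the log-Sobolev constant is optimal for all $\eps\le1/4$ and $b\le1/8$, and the mixing time is optimal in $d$, $\eps$ and $b$ simultaneously whenever $b\le\eps$ and $\eps$ is at most a universal constant. The proof is an induction that eliminates one site at a time from an extremal function.
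\end{abstract}

\tableofcontents

\section{Introduction}
Let $V$ be a set of $d$ sites, each with a finite set of spins $S_v$, and let $\mu$ be a probability distribution on $\prod_{v\in V}S_v$. The partial assignments of positive probability are the {\bf faces} of a $d$-partite simplicial complex $X$, and the configurations in the support of $\mu$ are its {\bf facets}. We call $(X,\mu)$ either a complex or a spin system. The codimension of a face $\tau$ is the number of sites it leaves unassigned, and its {\bf link} is the system on those sites with the conditional distribution $\mu_\tau$.

The {\bf skeleton} of a link is the graph on its (site, spin) pairs in which two pairs at different sites are joined with weight equal to their joint probability under $\mu_\tau$. We write $P_\tau$ for the random walk on this graph. The complex is {\bf connected} if this graph is connected for all $\tau$ of codimension at least $2$.

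\paragraph{Glauber Dynamics.}
Let $E_v$ denote conditional expectation given all spins other than $x_v$. The Glauber dynamics is the Markov chain $\GD=\frac1d\sum_vE_v$. Its mixing time $\tmix$ is the number of steps needed to come within total variation distance $1/4$ of $\mu$ from the worst initial facet. We write
\[
\cE_v(f)=\E_\mu[(f-E_vf)^2],\qquad \Ent(g)=\E_\mu[g\log g]-\E_\mu[g]\log\E_\mu[g],
\]
and $\Ent_v(g)$ for the entropy computed with $E_v$ in place of $\E_\mu$. Logarithms are natural.

As in \cite{CLV21}, $\mu$ is {\bf $b$-marginally bounded} if $\mu_\tau(x_v=s)$ is either $0$ or at least $b$ for every face $\tau$, unassigned site $v$ and spin $s$. Every system has this property for some $b\ge\mu_{\min}$, the smallest probability of a facet. Conversely, $\mu_{\min}\ge b^d$.

\subsection{The Spectral Dobrushin Condition}
Dobrushin's condition \cite{Dob70} asks that the total variation influences on each site sum to at most $1-\eps$. It implies $\tmix=O(d\log d/\eps)$; see \cite{Hay06,DGJ09}. Leake and Oveis Gharan \cite{LO25} introduced a spectral counterpart, the {\bf pairwise spectral influence} matrix. It has zero diagonal, and for $u\ne v$,
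\[
\cI(u,v)=\max\{\lambda_2(P_\tau):\ \tau\text{ leaves exactly $u$ and $v$ unassigned}\},
\]
where a link with a single facet contributes $0$. They showed that $\lambda_{\max}(\cI)$ is at most the spectral radius of Dobrushin's matrix, and that it can be far smaller.

\begin{theorem}[\cite{LO25,GZ26,CL26}]\label{thm:known}
Let $(X,\mu)$ be a connected $d$-partite complex with $\lambda_{\max}(\cI)\le1-\eps$. Then $\lambda_2(P_\tau)\le\frac{1-\eps}{(k-1)\eps}$ for every $\tau$ of codimension $k\ge2$, and $\GD$ has spectral gap at least $\eps/d$.
\end{theorem}

The first assertion is the main theorem of \cite{LO25}, where it yields a spectral gap of $d^{-O(1/\eps)}$. The second was proved by Guo and Zhang \cite{GZ26} and by Chen and Liu \cite{CL26} with the Bochner method; see also \cite{BLO26}. Applied to links, it implies the first \cite{CL26}. Leake and Li \cite{LL26} extended it to sharp gaps for block dynamics on marginal distributions. These results give $\tmix=O(\frac d\eps\log\frac1{\mu_{\min}})$. This bound is at least quadratic in $d$ whenever there are exponentially many facets, so it is still far from the classical one.

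Near-linear bounds usually come from inequalities for entropy, and the ones we know of require more structure.
\begin{itemize}
\item For Markov random fields of maximum degree $\Delta$, the first assertion of Theorem~\ref{thm:known} and \cite{CLV21,BCC22} give approximate tensorization of entropy with constant $(\Delta/b)^{O(1/(\eps b))}$.
\item For fully supported systems whose classical Dobrushin matrix has $\ell_2$ operator norm at most $1-\eps$, Marton \cite{Mar15} obtains the constant $O(1/(b\eps^2))$. See also \cite{CMT15}.
\item Localization schemes \cite{CE22} turn spectral bounds into entropy bounds when the former persist under external fields. In this direction, Miao and Yin \cite{MY26} treat Boolean systems with downward closed support that are spectrally stable along the field dynamics. Their log-Sobolev constant carries a factor $\log(d/b)$. The condition $\lambda_{\max}(\cI)<1$ does not in general survive external fields.
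\end{itemize}

\subsection{Main Results}
Throughout, let
\[
K_b=\max\{208,\ 4\log(1/b)\}.
\]
We have not tried to optimize the numerical constants.

\begin{theorem}[Main]\label{thm:main}
Let $(X,\mu)$ be a connected, $b$-marginally bounded $d$-partite complex with $d\ge2$ and $\lambda_{\max}(\cI)\le1-\eps$. Then for every real function $f$ on the facets,
\begin{equation}\label{eq:main}
\Ent(f^2)\ \le\ \frac{2K_b}{\eps}\sum_{v\in V}\cE_v(f)\ \le\ \frac{2K_b}{\eps}\sum_{v\in V}\E_\mu\Ent_v(f^2).
\end{equation}
Moreover, $\tmix=O\big(\frac{d\log d}{\eps}\log\frac2b\big)$, with a universal implied constant.
\end{theorem}

The first inequality is a log-Sobolev inequality, and the comparison of the outer terms is approximate tensorization of entropy. For fixed $b$, the spectral condition therefore gives the same mixing time $O(d\log d/\eps)$ as Dobrushin's condition, including the dependence on $\eps$.

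The classical mixing bound does not involve $b$. One might hope to remove $b$ here too, or at least to replace $\log d\cdot\log(2/b)$ by $\log(d/b)$. Neither is possible.

\begin{theorem}[Optimality]\label{thm:lower}
In each of the following cases there is a connected, $b$-marginally bounded system on $d$ sites with $\lambda_{\max}(\cI)\le1-\eps$ and the stated property.
\begin{enumerate}
\item For all $0<b\le\eps\le\eps_0$ and $d\ge4$: $\ \tmix\ge c_0\,\frac{d\log d}{\eps}\log\frac1b$. Here $\eps_0,c_0>0$ are universal.
\item For all $0<\eps\le1/4$, $0<b\le1/8$ and all large enough $d$: some non-constant $f$ satisfies $\Ent(f^2)\ge\frac1{5\eps}\log\frac1{4b}\cdot\sum_v\cE_v(f)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from a statement with a separate weight for each site, which we phrase using the absorbing random walks of \cite{LO25}.

\begin{definition}
An {\bf absorbing walk} on $V$ is a non-negative matrix $W\in\R^{V\times V}$ with zero diagonal whose absorption probabilities $\eps_v=1-\sum_uW(v,u)$ are all positive. It {\bf dominates} $\mu$ if
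\[
\cI(u,v)\le c_{uv}:=\sqrt{W(u,v)W(v,u)}\qquad\text{for all }u\ne v.
\]
\end{definition}

\begin{theorem}[Main technical]\label{thm:tech}
Let $(X,\mu)$ be a connected partite complex dominated by an absorbing walk $W$.
\begin{enumerate}
\item If $\mu$ is $b$-marginally bounded, then for every $f$,
\[
\Ent(f^2)\le K_b\sum_{v\in V}\Big(\frac2{\eps_v}-1\Big)\cE_v(f).
\]
\item If $k\ge1$ and $f$ is orthogonal in $L^2(\mu)$ to every function of fewer than $k$ spins, then
\[
k\cdot\E_\mu[f^2]\le\sum_{v\in V}\frac1{\eps_v}\,\cE_v(f).
\]
\end{enumerate}
\end{theorem}

Part 2 does not involve $b$. For $k=1$ it recovers the spectral gap in Theorem~\ref{thm:known}. For larger $k$ it gives the linear growth in $k$ familiar from Fourier analysis on product spaces. An estimate of this kind is proved in \cite{MY26} under the different hypotheses described above.

\subsection{Applications}
\paragraph{The Classical Condition.}
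By the comparison in \cite{LO25}, \eqref{eq:main} holds for every connected system whose Dobrushin matrix has spectral radius at most $1-\eps$. In particular, Marton's constant $O(1/(b\eps^2))$ improves to $O(\log(2/b)/\eps)$.

\paragraph{The Multi-state Hard Core Model.}
Let $G$ be a graph on $V$ with adjacency matrix $A_G$ and maximum degree $\Delta$. Fix an integer $C\ge1$ and $0<\lambda<1$. The model gives weight $\lambda^{\sum_vx_v}$ to each $x\in\{0,\dots,C\}^V$ with $x_u+x_v\le C$ on all edges. It is shown in \cite{LO25} that $\cI(u,v)\le\lambda^{(C+1)/2}/(1-\sqrt\lambda)$, and clearly $\cI(u,v)=0$ for non-adjacent $u,v$.

\begin{corollary}
If $\lambda_{\max}(A_G)\cdot\frac{\lambda^{(C+1)/2}}{1-\sqrt\lambda}\le1-\eps$, then
$\tmix=O\big(\frac{d\log d}{\eps}\big(C\log\frac1\lambda+(\Delta+1)\log\frac1{1-\lambda}\big)\big)$.
\end{corollary}
\begin{proof}
The system is connected, since unassigned spins can be lowered to $0$ one at a time. Given all other spins, a spin is $0$ with probability at least $1-\lambda$. So in any link, $v$ and its unassigned neighbors are all $0$ with probability at least $(1-\lambda)^{\Delta+1}$. On this event we may change $x_v$ to any spin that is feasible in the link, which multiplies the weight by at least $\lambda^C$. Apply Theorem~\ref{thm:main} with $b=\lambda^C(1-\lambda)^{\Delta+1}$.
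\end{proof}

\subsection{Technical Overview}
The standard inductive proofs of log-Sobolev inequalities, such as \cite{LY93,OR07}, integrate out spins by replacing $f$ with the square root of a conditional expectation of $f^2$. Maximal correlation controls this operation poorly, because a rare spin may have small spectral influence and still determine the spins of its neighbors. Direct estimates then lose powers of $1/b$. Our proof has three ingredients.

\paragraph{Linear elimination.}
Integrating out a site $u$ preserves domination, provided we let the walk skip its visits to $u$. The absorption probabilities increase in the process. After averaging over $u$, this increase pays for the cross terms created by replacing $f$ with $E_uf$. This already proves part 2 of Theorem~\ref{thm:tech}. With the weights $2/\eps_v-1$ in place of $1/\eps_v$, there is some room to spare.

\paragraph{Nonlinear elimination.}
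Replacing $f$ with $E_uf$ may lose slightly too much entropy. We spend the spare room on a small amount of a second elimination,
\[
\cN_uf=E_u\Big[\frac{2(E_uf)^2}{f+E_uf}\Big].
\]
This behaves like a conditional $L^{3/2}$ norm when $f$ is nearly constant, but it always lies between $E_uf$ and $2E_uf$. As a result it obeys a two-site inequality with universal constants (Lemma~\ref{lem:twosite}), which is the key estimate of the paper.

\paragraph{An extremal function.}
We apply both eliminations to an extremal function of a smallest counterexample, and reach a contradiction through its Euler--Lagrange equation. The use of this equation for log-Sobolev inequalities goes back to Rothaus \cite{Rot81}; see \cite{DS96,SY25} for finite chains. The parameter $b$ enters only once, to show that $\cE_u(f)\le\frac14\E_\mu[f^2]$ for every $u$.

\section{Preliminaries}
Functions are defined on the support of $\mu$. Expectations, inner products and norms refer to $\mu$, and $\sd(f)=\sqrt{\Var f}$. Let $E_{uv}$ be conditional expectation given all spins other than $x_u,x_v$. Both $E_v$ and $E_{uv}$ are orthogonal projections. We write $\cE_v(f,g)=\ip{f-E_vf}{g}$.

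\subsection{Links and Marginals}
A complex is connected if and only if the Glauber dynamics is irreducible on every link. Indeed, by induction on the codimension, two facets with a common vertex communicate within the link of that vertex, and a connected skeleton joins any two facets by a chain of such steps. The converse is immediate.

Let $\mu^u$ be the marginal of $\mu$ on $V\setminus\{u\}$. Forgetting $x_u$ maps a path of single-site changes to another such path. Hence connectivity passes to $\mu^u$, as well as to links. So does $b$-marginal boundedness, directly from the definition.

\subsection{Maximal Correlation}
Suppose $\tau$ leaves exactly $u,v$ unassigned. Its skeleton is bipartite, so $\lambda_2(P_\tau)$ is the norm of $F(x_u)\mapsto\E_{\mu_\tau}[F\mid x_v]$ on mean-zero functions (with the value $0$ for a single facet). This is the maximal correlation of $x_u$ and $x_v$, and it is less than $1$ if the skeleton is connected. Thus, under $\mu_\tau$, all functions $F(x_u)$ and $G(x_v)$ satisfy
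\begin{equation}\label{eq:corr}
|\Cov(F,G)|\le\cI(u,v)\sd(F)\sd(G),\qquad \sd(E_uF)\le\cI(u,v)\sd(F).
\end{equation}
If $x_u,x_v$ are non-constant and $\{0,1\}$-valued, their squared maximal correlation is
\begin{equation}\label{eq:bits}
\frac{\Cov(x_u,x_v)^2}{\Var x_u\Var x_v}=\big(\E[x_u\mid x_v=1]-\E[x_u\mid x_v=0]\big)\big(\E[x_v\mid x_u=1]-\E[x_v\mid x_u=0]\big).
\end{equation}
For a given function $f$ and sites $u\neq v$, we will always write
\[
a_{uv}=\norm{E_uf-E_{uv}f}.
\]

\begin{lemma}\label{lem:linear}
If $\cI(u,v)\le c$, then $\cE_v(f,E_uf)\ge a_{uv}^2-c\,a_{uv}a_{vu}$.
\end{lemma}
\begin{proof}
We have $\cE_v(f,E_uf)=\norm{E_uf}^2-\ip{E_vf}{E_uf}=a_{uv}^2-\ip{E_vf-E_{uv}f}{E_uf-E_{uv}f}$. Apply \eqref{eq:corr} given the spins outside $\{u,v\}$, and average over these spins using Cauchy--Schwarz.
\end{proof}

\section{Eliminating a Site from an Absorbing Walk}
Let $W$ be an absorbing walk on $V$ and let $u\in V$. Start the walk at $v\ne u$ and record the first site outside $\{u,v\}$ that it visits. This defines a matrix $W^u$ on $V\setminus\{u\}$ with zero diagonal and
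\[
W^u(v,w)=\frac{W(v,w)+W(v,u)W(u,w)}{1-c_{uv}^2}\qquad(v\ne w).
\]
Note that $c_{uv}<1$, since all entries of $W$ are less than $1$.

\begin{lemma}\label{lem:walk}
$W^u$ is an absorbing walk. If $\eps^u_v$ are its absorption probabilities and $p_{uv}=1-\eps_v/\eps_v^u$, then
\[
0\le p_{uv}<1\qquad\text{and}\qquad p_{uv}\,p_{vu}=c_{uv}^2.
\]
\end{lemma}
\begin{proof}
Summing the numerator of $W^u(v,w)$ over $w\notin\{u,v\}$ gives $1-c_{uv}^2-\eps_v-W(v,u)\eps_u$. Therefore
\[
\eps_v^u=\frac{\eps_v+W(v,u)\eps_u}{1-c_{uv}^2}>0,\qquad
p_{uv}=W(v,u)\cdot\frac{\eps_u+W(u,v)\eps_v}{\eps_v+W(v,u)\eps_u},
\]
and the claims follow.
\end{proof}

The next lemma is the three-site case of the correlation bounds in \cite{LO25,LL26}, and a form of Kassabov's inequality for three subspaces \cite{Kas11}. We include a proof for completeness.

\begin{lemma}\label{lem:marginal}
If $\mu$ is connected and dominated by $W$, then $\mu^u$ is dominated by $W^u$.
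\end{lemma}
\begin{proof}
Fix distinct $v,w\neq u$ and condition on all spins outside $\{u,v,w\}$. Let $\rho$ be the maximal correlation of $x_v$ and $x_w$. Since $\mu^u$ is connected, $\rho<1$. It suffices to show that
\begin{equation}\label{eq:three}
\rho\le\frac{c_{vw}+c_{uv}c_{uw}}{\sqrt{(1-c_{uv}^2)(1-c_{uw}^2)}},
\end{equation}
because the right side is at most $\sqrt{W^u(v,w)W^u(w,v)}$ by Cauchy--Schwarz.

Assume $\rho>0$. Choose mean-zero unit vectors $f_v(x_v)$ and $f_w(x_w)$ with $\E[f_v\mid x_w]=\rho f_w$ and $\E[f_w\mid x_v]=\rho f_v$. If $\E[f_v\mid x_u]=0$, then \eqref{eq:corr}, applied given $x_u$, yields $\rho=\ip{f_v}{f_w}\le c_{vw}$. Otherwise let $f_u$ be $\E[f_v\mid x_u]$ scaled to norm $1$.

For $i\ne k$ in $\{u,v,w\}$, put $f_i^k=f_i-\ip{f_i}{f_k}f_k$. By construction, for each $k$ there is an $i\ne k$ such that $\E[f_i\mid x_k]$ is a multiple of $f_k$, so that $f_i^k=f_i-\E[f_i\mid x_k]$. If $j$ is the third site, then \eqref{eq:corr}, applied given $x_k$, yields
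\begin{equation}\label{eq:partial}
|\ip{f_i^k}{f_j^k}|=\big|\ip{f_i^k}{f_j-\E[f_j\mid x_k]}\big|\le c_{ij}\norm{f_i^k}\,\norm{f_j-\E[f_j\mid x_k]}\le c_{ij}\norm{f_i^k}\,\norm{f_j^k}.
\end{equation}
The three functions are linearly independent. Indeed, $f_v,f_w$ are independent as $\rho<1$. If $f_u=\alpha f_v+\alpha'f_w$, then $f_u^w=\alpha f_v^w$, so \eqref{eq:partial} and $c_{uv}<1$ force $\alpha=0$. Likewise $\alpha'=0$, which is impossible.

Let $\pi_{ij}$ be the cosine of the angle between $f_i^k$ and $f_j^k$. These are the partial correlations: the inverse Gram matrix of $f_u,f_v,f_w$, scaled to have unit diagonal, has off-diagonal entries $-\pi_{ij}$. Inverting it gives
\[
\rho=\ip{f_v}{f_w}=\frac{\pi_{vw}+\pi_{uv}\pi_{uw}}{\sqrt{(1-\pi_{uv}^2)(1-\pi_{uw}^2)}}.
\]
Since $|\pi_{ij}|\le c_{ij}$ by \eqref{eq:partial}, we obtain \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}, part 2]
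We use induction on $d$. If $d<k$ then $f=0$. So let $d\ge k$ and $\norm f=1$. Put
\[
\mathcal L=\sum_v\frac{\mathrm{Id}-E_v}{\eps_v},\qquad \theta=\ip f{\mathcal Lf},\qquad \Lambda=\sum_v\frac1{\eps_v}\ge k.
\]
The function $E_uf$ satisfies the orthogonality hypothesis in $L^2(\mu^u)$. By Lemmas~\ref{lem:walk} and~\ref{lem:marginal} and induction, $k\norm{E_uf}^2\le\sum_{v\ne u}(1-p_{uv})a_{uv}^2/\eps_v$. By Lemma~\ref{lem:linear} and the inequality $2c_{uv}a_{uv}a_{vu}\le p_{uv}a_{uv}^2+p_{vu}a_{vu}^2$,
\[
(1-p_{uv})a_{uv}^2+(1-p_{vu})a_{vu}^2\le\cE_v(f,E_uf)+\cE_u(f,E_vf).
\]
As $\cE_u(f,E_uf)=0$, we conclude that
\[
k(\Lambda-\theta)=\sum_u\frac{k\norm{E_uf}^2}{\eps_u}\le\sum_{u,v}\frac{\cE_v(f,E_uf)}{\eps_u\eps_v}=\ip{\mathcal Lf}{\Lambda f-\mathcal Lf}\le\theta(\Lambda-\theta).
\]
If $\theta<\Lambda$ this gives $\theta\ge k$. Otherwise $\theta\ge\Lambda\ge k$.
\end{proof}

\section{Local to Global Argument via Nonlinear Elimination}
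In this section we prove part 1 of Theorem~\ref{thm:tech}. Fix a connected system $\mu$ dominated by $W$, and define
\begin{equation}\label{eq:gamma}
\gamma_v=\frac2{\eps_v}-1\ge1,\qquad \gamma_v^u=\frac2{\eps^u_v}-1=\gamma_v-p_{uv}(\gamma_v+1).
\end{equation}
The quadratic forms that the theorem attaches to $(\mu,W)$ and to $(\mu^u,W^u)$ are given by
\[
\cD(f,g)=\sum_v\gamma_v\cE_v(f,g),\qquad \cD^u(g)=\sum_{v\ne u}\gamma_v^u\norm{g-E_{uv}g}^2,
\]
where in the second formula $g$ does not depend on $x_u$.

\subsection{A Nonlinear Average}
For $s,t>0$ let $H(s,t)=2t^2/(s+t)$. Its partial derivatives are
\[
H_1(s,t)=-\frac{2t^2}{(s+t)^2}\in[-2,0],\qquad H_2(s,t)=2-\frac{2s^2}{(s+t)^2}\in[0,2].
\]
Since $H$ is convex and homogeneous of degree $1$,
\begin{equation}\label{eq:tangent}
H(s',t')\ge H_1(s,t)s'+H_2(s,t)t',\qquad\text{with equality if }(s',t')=(s,t).
\end{equation}
Direct computation and $4sm\le(s+m)^2$ give, for $s,t,m>0$,
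\begin{align}
H(s,t)-H(s,m)-H_2(s,m)(t-m)&=\frac{2s^2(t-m)^2}{(s+t)(s+m)^2}\le\frac{(t-m)^2}{2m},\label{eq:taylor}\\
|\partial_sH_2(s,m)|&=\frac{4sm}{(s+m)^3}\le\frac1m.\label{eq:lip}
\end{align}

\begin{definition}
For $g>0$ let $\cN_ug=E_u[H(g,E_ug)]$. For a given function $f>0$ let
\[
R_u=\cN_uf,\qquad y_u=H_1(f,E_uf)+E_u[H_2(f,E_uf)],\qquad Y_u=R_u\,y_u.
\]
\end{definition}
The function $Y_u$ is the gradient of $\frac12\norm{\cN_uf}^2$, just as $E_uf$ is the gradient of $\frac12\norm{E_uf}^2$. For any $g>0$ we have $E_u[y_ug]=E_u[H_1(f,E_uf)g+H_2(f,E_uf)E_ug]$. So \eqref{eq:tangent} gives
\begin{equation}\label{eq:dual}
E_u[Y_ug]\le R_u\cdot\cN_ug,\qquad E_u[Y_uf]=R_u^2.
\end{equation}
Also $0<R_u\le2E_uf$, because $H(s,t)\le2t$.

\subsection{Two-site Estimates}
The following is the analogue of Lemma~\ref{lem:linear} for the nonlinear average.

\begin{lemma}\label{lem:twosite}
Let $f>0$, $u\neq v$, $\cI(u,v)\le c$ and $r=\norm{R_u-E_{uv}R_u}$. Then
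\[
\cE_v(f,Y_u)\ge r^2-4c\,a_{vu}r-2c\,a_{uv}a_{vu}-3c^2a_{vu}^2.
\]
\end{lemma}
\begin{proof}
It suffices to prove this conditionally on the spins outside $\{u,v\}$, since we can then average using Cauchy--Schwarz. So assume $V=\{u,v\}$. Put
\[
m=\E f,\qquad g=E_vf,\qquad \tilde g=E_ug,\qquad h=H_2(g,m).
\]
Here $g,h$ are functions of $x_u$, while $\tilde g,E_uf,R_u,\cN_ug$ are functions of $x_v$. We have $\sd(g)=a_{vu}$, $\sd(E_uf)=a_{uv}$ and $\sd(R_u)=r$. By \eqref{eq:corr} and \eqref{eq:lip},
\[
\norm{\tilde g-m}\le c\,a_{vu},\qquad \sd(h)\le a_{vu}/m.
\]
By \eqref{eq:dual},
\begin{equation}\label{eq:split}
\cE_v(f,Y_u)=\E R_u^2-\E[gY_u]\ \ge\ r^2-\Cov(R_u,\cN_ug)-\E R_u\cdot(\E\cN_ug-\E R_u).
\end{equation}
We bound the last two terms in turn. Since $\cN_ug=E_u[H(g,\tilde g)]$ and $H$ is $2$-Lipschitz in each variable,
\[
\sd(\cN_ug)\le\sd\big(E_u[H(g,m)]\big)+2\norm{\tilde g-m}\le2c\,a_{vu}+2c\,a_{vu}.
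\]
Hence $\Cov(R_u,\cN_ug)\le4c\,a_{vu}r$.

Next, \eqref{eq:taylor} and \eqref{eq:corr} give
\[
\E\cN_ug=\E H(g,\tilde g)\le\E H(g,m)+\Cov(h,\tilde g)+\frac{\norm{\tilde g-m}^2}{2m}\le\E H(g,m)+\frac{3c^2a_{vu}^2}{2m}.
\]
For a lower bound on $\E R_u$ we apply \eqref{eq:tangent} at the point $(g,m)$. As $H_1(g,m)$ is a function of $x_u$, we have $\E[H_1(g,m)f]=\E[H_1(g,m)g]$. Therefore
\[
\E R_u\ge\E\big[H_1(g,m)f+h\,E_uf\big]=\E H(g,m)+\Cov(h,E_uf)\ge\E H(g,m)-\frac{c\,a_{uv}a_{vu}}{m}.
\]
Subtracting, and using $0<\E R_u\le2m$, we get
\[
\E R_u\cdot(\E\cN_ug-\E R_u)\le3c^2a_{vu}^2+2c\,a_{uv}a_{vu}.
\]
Substituting both bounds into \eqref{eq:split} proves the lemma.
\end{proof}

We now combine the two eliminations and sum over the sites.

\begin{proposition}\label{prop:global}
For $f>0$ and $0\le\delta\le1/10$,
\begin{equation}\label{eq:global}
\sum_{u\in V}\Big(\gamma_u\big[\cD(f,E_uf)-\cD^u(E_uf)\big]+\delta\big[\cD(f,Y_u)-\gamma_u\cE_u(f,Y_u)-\cD^u(R_u)\big]\Big)\ge0.
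\end{equation}
\end{proposition}
\begin{proof}
As $\cE_u(f,E_uf)=0$, the left side is the sum over ordered pairs $u\ne v$ of $A_{uv}+\delta B_{uv}$, where
\[
A_{uv}=\gamma_u\big[\gamma_v\cE_v(f,E_uf)-\gamma^u_va_{uv}^2\big],\qquad
B_{uv}=\gamma_v\cE_v(f,Y_u)-\gamma^u_v\norm{R_u-E_{uv}R_u}^2.
\]
Fix $u\ne v$ and put $s=\sqrt{p_{uv}}\,a_{uv}$ and $t=\sqrt{p_{vu}}\,a_{vu}$. By Lemma~\ref{lem:walk}, $c_{uv}a_{uv}a_{vu}=st$ and $c_{uv}a_{vu}=\sqrt{p_{uv}}\,t\le t$. Lemma~\ref{lem:linear} and \eqref{eq:gamma} give $A_{uv}\ge\gamma_u(\gamma_v+1)s^2-\gamma_u\gamma_vst$, and so
\[
A_{uv}+A_{vu}\ge\gamma_u\gamma_v(s-t)^2+\gamma_us^2+\gamma_vt^2.
\]
With $r$ as in Lemma~\ref{lem:twosite}, that lemma and $\gamma_v^u\le(1-p_{uv})\gamma_v$ give
\[
B_{uv}\ge\gamma_v\big(p_{uv}r^2-4t\sqrt{p_{uv}}\,r-2st-3t^2\big)\ge-\gamma_v(7t^2+2st)\ge-\gamma_v\big(10t^2+(s-t)^2\big).
\]
The last step is $(s-2t)^2\ge0$. Symmetrically, $B_{vu}\ge-\gamma_u(10s^2+(s-t)^2)$. The total contribution of $\{u,v\}$ is therefore at least
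\[
\big(\gamma_u\gamma_v-\delta(\gamma_u+\gamma_v)\big)(s-t)^2+(1-10\delta)(\gamma_us^2+\gamma_vt^2),
\]
which is non-negative because $\gamma_u,\gamma_v\ge1$.
\end{proof}

\subsection{One-site Estimates}
Next we bound the entropy lost in each elimination. The loss in the linear one is controlled by a quantity $q$ that the nonlinear one gains back.

\begin{lemma}\label{lem:onesite}
Let $f>0$ with $\norm f=1$, and suppose $\eta:=\cE_u(f)\le1/4$. Put $\bar f=E_uf$, $z=f/\bar f$ and $q=\E\big[\bar f^2\frac{(z-1)^2}{z+1}\big]$. Then
\begin{align}
\ip{f\log f^2}{\bar f}-\Ent(\bar f^2)&\le4q-\eta/2,\label{eq:one1}\\
\ip{f\log f^2}{Y_u}-\Ent(R_u^2)&\le13\eta,\label{eq:one2}\\
\cE_u(f,Y_u)&\ge q/2.\label{eq:one3}
\end{align}
\end{lemma}
\begin{proof}
Note that $E_uz=1$, $\norm{\bar f}^2=1-\eta$ and $q\le\E[\bar f^2(z-1)^2]=\eta$. We claim that for all $z>0$,
\begin{equation}\label{eq:scalar}
z\log z-z+1\le(z-1)^2\Big(\frac18+\frac2{z+1}\Big).
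\end{equation}
For $z\le1$ the left side is at most $(z-1)^2$, and $2/(z+1)\ge1$. For $z\ge1$ we use $\log z\le(z-1)/\sqrt z$ to bound the left side by $(z-1)^2/(\sqrt z+1)$. Then \eqref{eq:scalar} follows from $\frac1{\sqrt z+1}\le\frac1{\sqrt{z+1}}\le\frac18+\frac2{z+1}$, where the last step is AM--GM. The left side of \eqref{eq:one1} equals
\[
2\E[\bar f^2z\log z]+(1-\eta)\log(1-\eta)\le\frac\eta4+4q-\eta(1-\eta)\le4q-\frac\eta2.
\]

For the other two bounds, let $\chi=E_u\frac{(z-1)^2}{z+1}=E_u\frac4{z+1}-2$, which lies in $[0,2]$. The definitions give
\[
R_u=\bar f\Big(1+\frac\chi2\Big),\qquad y_u=y_0+\frac{(z-1)(z+3)}{2(z+1)^2},
\]
where $y_0=E_u[H_2(f,\bar f)]-\frac12$ is at most $\frac32$ and does not depend on $x_u$. Hence
\[
\cE_u(f,Y_u)=\E\big[R_u\bar f(z-1)y_u\big]=\E\Big[R_u\bar f\,\frac{(z-1)^2(z+3)}{2(z+1)^2}\Big]\ge\frac q2,
\]
which is \eqref{eq:one3}.

Since $E_u[fY_u]=R_u^2$ and $R_u\ge\bar f$, the left side of \eqref{eq:one2} equals
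\[
2\E\Big[fY_u\log\frac f{R_u}\Big]+\norm{R_u}^2\log\norm{R_u}^2\le2\E\big[R_u\bar f\cdot E_u[y_uz\log z]\big]+\norm{R_u}^2\log\norm{R_u}^2.
\]
We have $0\le E_u[z\log z]\le E_u(z-1)^2$. We also have
\[
\frac{(z-1)(z+3)}{2(z+1)^2}\,z\log z\le\frac32(z-1)^2,
\]
using $\log z\le z-1$ for $z\ge1$ and $|z\log z|\le1-z$ for $z\le1$. So $E_u[y_uz\log z]\le3E_u(z-1)^2$. As $R_u\le2\bar f$, the first term is at most $12\eta$. Finally, $\norm{R_u}^2\le\E[\bar f^2(1+\frac32\chi)]=1-\eta+\frac32q\le1+\frac\eta2$, so the second term is at most $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}, Part 1}
Write $K=K_b$. We use induction on the number of sites; with no sites there is nothing to prove. Suppose the statement holds for $d-1$ sites and fails for $(\mu,W)$. Then
\[
\kappa:=\min_{\norm f=1}\big(K\cD(f,f)-\Ent(f^2)\big)<0.
\]
The minimum is attained by compactness. Since $\cE_v(|f|)\le\cE_v(f)$, we can choose a minimizer $f\ge0$. The map $s\mapsto s^2\log s^2$ is continuously differentiable on $\R$, so the Lagrange condition holds at $f$:
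\begin{equation}\label{eq:EL}
K\cD(f,g)=\ip{f\log f^2}{g}+\kappa\ip fg\qquad\text{for all }g.
\end{equation}
The multiplier is identified by taking $g=f$. If $f(x)=0$, then taking $g$ to be the indicator of $x$ gives $\sum_v\gamma_vE_vf(x)=0$, so $f$ vanishes at all neighbors of $x$. By connectivity $f$ would vanish everywhere. Thus $f>0$.

\paragraph{No site carries much of the energy.}
Fix $u$. Conditioned on $x_u$, the system is dominated by the restriction of $W$ to $V\setminus\{u\}$, whose absorption probabilities are $\eps_v+W(v,u)\ge\eps_v$. Also, $\E[f^2\mid x_u]$ has mean $1$ and is therefore at most $1/b$. By the chain rule for entropy and induction,
\[
K\cD(f,f)<\Ent(f^2)=\E\big[\Ent(f^2\mid x_u)\big]+\Ent\big(\E[f^2\mid x_u]\big)\le K\sum_{v\ne u}\gamma_v\cE_v(f)+\log\frac1b.
\]
So $\cE_u(f)\le\log(1/b)/K\le1/4$, and Lemma~\ref{lem:onesite} applies at every site.

\paragraph{The contradiction.}
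By Lemma~\ref{lem:marginal} and induction, $K\cD^u(g)\ge\Ent(g^2)$ for every $g$ that does not depend on $x_u$. We combine this with \eqref{eq:EL} and Lemma~\ref{lem:onesite}. Since $\kappa<0$, $\ip f{E_uf}>0$ and $\ip f{Y_u}=\norm{R_u}^2>0$, we obtain, with $q,\eta$ as in that lemma,
\begin{align*}
K\big[\cD(f,E_uf)-\cD^u(E_uf)\big]&<4q-\eta/2,\\
K\big[\cD(f,Y_u)-\gamma_u\cE_u(f,Y_u)-\cD^u(R_u)\big]&<13\eta-K\gamma_uq/2.
\end{align*}
Take $\delta=1/26$. Then $K$ times the summand indexed by $u$ in \eqref{eq:global} is strictly less than
\[
\gamma_uq\Big(4-\frac K{52}\Big)+\frac\eta2(1-\gamma_u)\le0.
\]
This holds for every $u$, which contradicts Proposition~\ref{prop:global}. \qed

\section{From Log-Sobolev to Optimal Mixing}
\subsection{The Upper Bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose the walk as in \cite{LO25}. Taking a Perron eigenvector on each irreducible block of $\cI$ gives $\xi\in\R^V_{>0}$ with $\cI\xi\le(1-\eps)\xi$ entrywise. Then $W(u,v)=\cI(u,v)\xi_v/\xi_u$ dominates $\mu$ and has $\eps_v\ge\eps$ for all $v$. Part 1 of Theorem~\ref{thm:tech} now gives the first inequality in \eqref{eq:main}.

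The second follows by applying $\Var(\sqrt g)\le\Ent(g)$ conditionally at each site when $f\ge0$. (If $\E g=1$, Jensen's inequality gives $\Ent(g)\ge-2\log\E\sqrt g\ge1-(\E\sqrt g)^2$.) For $f$ that changes sign, the second inequality is to be read with $|f|$ in place of $f$, which leaves the two outer terms unchanged.

It remains to bound the mixing time. Put $A=2K_b/\eps$, $\ell=\log(2/b)$ and $D=\log(1/\mu_{\min})\le d\ell$. For a probability density $g$, convexity of entropy and \eqref{eq:main} give
\[
\Ent(\GD g)\le\frac1d\sum_v\Ent(E_vg)=\Ent(g)-\frac1d\sum_v\E\Ent_v(g)\le\Big(1-\frac1{Ad}\Big)\Ent(g).
\]
So after $\lceil Ad\log(1+D/\ell)\rceil$ steps from any facet, the density $g$ of the chain satisfies $\Ent(g)\le\ell$.

From here we use the spectral gap. Let $M=8(\ell+1)$, $g_2=g\mathbf 1[g>e^M]$ and $g_1=g-g_2$. Since $\E[g\max\{\log g,0\}]\le\ell+1$, we have $\E g_2\le1/8$. Also $\norm{g_1}^2\le e^M$. The operator $\GD$ is positive semidefinite, and its gap is at least $\eps/d$ by part 2 of Theorem~\ref{thm:tech}. Hence
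\[
\E|\GD^tg-1|\le\norm{\GD^t(g_1-\E g_1)}+2\E g_2\le e^{M/2-\eps t/d}+\tfrac14,
\]
which is at most $1/2$ for some $t=O(d\ell/\eps)$. In total,
\begin{equation}\label{eq:refined}
\tmix=O\Big(\frac{d\ell}{\eps}\log\Big(2+\frac D\ell\Big)\Big)=O\Big(\frac{d\ell\log d}{\eps}\Big).\qedhere
\end{equation}
\end{proof}

If $b$ is chosen as large as possible, then $b\ge\mu_{\min}$. The first bound in \eqref{eq:refined} is then $O(\frac d\eps\log\frac2{\mu_{\min}})$, so up to a constant it is never worse than the bound from the spectral gap.

\subsection{A Matching Lower Bound}
We prove part 1 of Theorem~\ref{thm:lower}; part 2 is proved in Appendix~\ref{app:meanfield}. The building block is a \emph{timer}: two sites that together perform a biased walk on a path, and need about $\frac d\eps\log\frac1b$ steps to cross it. We arrange timers in $\Omega(\log d)$ levels, so that each level is held in place until the previous one has run down.

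\paragraph{The system.}
Let $0<\beta\le1/2$, and let $L,N,B$ be positive integers with $\beta L\ge4000$. Here $B\ge2$ is a universal constant chosen below. For $1\le k\le N$, level $k$ consists of $n_k=NB^{N-k}$ timers. Timer $i$ has two sites, with spins
\[
x_i\in\{-L,\dots,L\},\qquad x_i'\in\{-L-\tfrac12,\dots,L+\tfrac12\},\qquad\text{subject to }|x_i-x_i'|=\tfrac12.
\]
Its $4L+2$ states form a path under single-site changes. Fix a smooth odd function $\phi:[-1,1]\to[-1,1]$ equal to $1$ on $[\frac12,1]$. Let $m_k$ be the average of $x_i$ over level $k$, and put $h_1=0$ and $h_{k+1}=L\phi(m_k/L)$. On configurations satisfying the constraints, let $\mu\propto e^{-F}$, where
\[
F(x)=\sum_{k=1}^N\ \sum_{i\text{ in level }k}U\big(\beta(x_i-h_k)\big),\qquad U(s)=\sqrt{1+s^2}.
\]
There are at most $4NB^{N-1}$ sites. We take the largest $N$ with $4NB^{N-1}\le d$, so that $N=\Omega(\log d)$, and add sites with a single spin until there are exactly $d$.

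The support of every link is a product of paths, so the system is connected. View $F$ as a function of real variables. Since $|U'|,|U''|\le1$, for $i$ in level $k$ we have $\partial_iF=\beta U'(\beta(x_i-h_k))+O(\beta/B)$. We take $B$ large enough that the error term is at most $\beta/4$. Then
\begin{equation}\label{eq:slope}
|\partial_iF|\le\frac{5\beta}4,\qquad
\operatorname{sign}(x_i-h_k)\,\partial_iF\ge
\begin{cases}-\beta/4&\text{always},\\ \ \ \beta/4&\text{if }|x_i-h_k|\ge1/\beta.\end{cases}
\end{equation}
Given all other timers, each state of timer $i$ therefore has probability at least $e^{-3\beta L}/(6L)$. Conditioning on one of its two spins can only raise the probability of a compatible state. Averaging over the other timers shows that $\mu$ is $e^{-3\beta L}/(6L)$-marginally bounded.

\paragraph{Spectral influences.}
First consider $x_i$ and $x_i'$ given all other timers, and let $\pi$ be the conditional law of $x_i$. Their squared maximal correlation is the second eigenvalue of the chain on $\{-L,\dots,L\}$ that resamples $x_i'$ and then $x_i$. This is a birth and death chain, and its stationary flow across $\{s,s+1\}$ is
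\[
\frac12\cdot\frac{\pi(s)\pi(s+1)}{\pi(s)+\pi(s+1)}\ge\frac18\max\{\pi(s),\pi(s+1)\}.
\]
By \eqref{eq:slope}, $\pi(s+j)\le e^{1/2-\beta j/4}\pi(s)$ for $s\ge h_k$ and $j\ge0$, and symmetrically for $s\le h_k$. So one of the two sides of each edge has mass at most $O(1/\beta)$ times the flow across it. The conductance is thus $\Omega(\beta)$. By Cheeger's inequality the influence within a timer is at most $1-2c_1\beta^2$, where $0<c_1\le1$ is universal and independent of $B$.

Given $x_i$, the spin $x_i'$ is independent of everything else, so it has no other influence. Now let $i\ne j$. Given all other spins, $x_i$ and $x_j$ each take at most two consecutive values. The logistic function is $\frac14$-Lipschitz, so \eqref{eq:bits} bounds their influence by $\frac14\sup|\partial_i\partial_jF|$. Using $1/L\le\beta$, we find
\[
|\partial_i\partial_jF|=
\begin{cases}
O(\beta^2/(Bn_k))&\text{if $i,j$ are both in level $k$},\\
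O(\beta^2/n_k)&\text{if $i,j$ are in levels $k,k+1$},\\
0&\text{if their levels differ by at least $2$}.
\end{cases}
\]
These entries form a block tridiagonal matrix. Its diagonal blocks have norm $O(\beta^2/B)$, and its off-diagonal blocks have norm $O(\beta^2\sqrt{n_kn_{k+1}}/n_k)=O(\beta^2/\sqrt B)$. So we can fix a universal $B$ for which
\[
\lambda_{\max}(\cI)\le1-c_1\beta^2.
\]

\paragraph{The drift of a level.}
Encode the state of timer $i$ by $r_i=2L+\frac12-x_i-x_i'\in\{0,\dots,4L+1\}$, so that $L-x_i=\lfloor r_i/2\rfloor$. Start the dynamics with all $r_i=0$, and let
\[
\Phi_k=\frac1{n_kL^2}\sum_{i\text{ in level }k}r_i^2.
\]
By Cauchy--Schwarz, $\Phi_k\le1$ implies $m_k\ge L/2$, and hence $h_{k+1}=L$.

In one step $r_i$ changes by at most $1$. If $0<r_i<4L+1$, an update of $x_i'$ moves it in one direction with probability $1/2$, and an update of $x_i$ moves it in the other direction with the heat-bath probability. By the mean value theorem its expected change is $\frac1{2d}\tanh(\frac12\partial_iF)$, with the derivative evaluated after shifting $x_i$ by at most $1$. At $r_i=4L+1$ the expected change is $-\frac1{2d}$. So by \eqref{eq:slope}, the expected change is at most $\beta/d$ whenever $r_i>0$, and at most $-\beta/(20d)$ if $h_k=L$ and $r_i\ge4/\beta$.

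Timer $i$ is updated with probability $2/d$, and $r_i\le5L$. It follows that the expected change of $r_i^2$ is always at most $12\beta L/d$. If $h_k=L$, it is at most
\[
\frac1d\Big(11-\frac{\beta r_i}{10}\Big)\le\frac1d\Big(11-\frac{\beta r_i^2}{50L}\Big).
\]
As $\beta L\ge4000$, the expected one-step change of $\Phi_k$ is therefore
\begin{equation}\label{eq:drift}
\text{at most }\frac{12\beta}{dL}\text{ always},\qquad\text{and at most $0$ if $h_k=L$ and $\Phi_k\ge\tfrac14$}.
\end{equation}

\paragraph{The levels run down one at a time.}
Let $T=\lfloor dL/(100\beta)\rfloor$, and let $Z_k(t)$ be the martingale part of $\Phi_k(t)$. In one step $\Phi_k$ changes with probability at most $2n_k/d$, and by at most $10/(n_kL)$. Hence $\E Z_k(NT)^2\le2N/(n_k\beta L)$. By Doob's inequality and a union bound, with probability at least $1-400/(\beta L)\ge0.9$ we have $|Z_k(t)|\le0.1$ for all $k\le N$ and $t\le NT$.

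On this event we show by induction on $k$ that $\Phi_k(t)\le1$ for all $t\le kT$. Let $s\le t$ be the last time with $\Phi_k(s)<1/4$. If $s=t$ we are done. Otherwise $\Phi_k(s+1)\le0.3$. By the induction hypothesis, $h_k=L$ at all times before $(k-1)T$; for $k=1$ there are no such times. So by \eqref{eq:drift}, at most $T$ of the steps between times $s+1$ and $t$ have positive drift, and they contribute at most $0.12$ in total. Thus $\Phi_k(t)\le0.3+0.12+0.2<1$.

In particular, $m_N\ge L/2$ at time $NT$ with probability at least $0.9$. But $\mu$ is invariant under negating all spins, so $\mu(m_N>0)\le1/2$. Hence
\[
\tmix>NT=\Omega\big(d\log d\cdot L/\beta\big).
\]

\paragraph{Choice of parameters.}
Given $b\le\eps\le\eps_0$, set $\beta=\sqrt{\eps/c_1}$ and $L=\lfloor\log(1/b)/(10\beta)\rfloor$. If $\eps_0$ is small enough, then $\beta\le1/2$ and $\beta L\ge4000$. Since $\beta\ge\sqrt b$, we also have $e^{-3\beta L}/(6L)\ge b^{0.8}/\log(1/b)\ge b$. So the system is $b$-marginally bounded, $\lambda_{\max}(\cI)\le1-\eps$, and $L/\beta=\Omega(\log(1/b)/\eps)$. \qed

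\section{Future Directions}
Our lower bound on the mixing time assumes $b\le\eps$. When $\eps$ is much smaller than $b$, the log-Sobolev constant in Theorem~\ref{thm:main} is still optimal. However, we do not know whether the factor $\log(2/b)$, which is then at most $\log(2/\eps)$, is needed in the mixing time.

Several recent spectral gap bounds, such as \cite{BLO26}, use more information about links of codimension $2$ than their second eigenvalues. It would be interesting to know whether site elimination can exploit this information as well. More ambitiously, does a spectral gap of $\eps/k$ on every link with $k$ sites already imply a log-Sobolev inequality with a constant depending only on $\eps$ and $b$?

\begin{thebibliography}{BCC+22}

\bibitem[BCC+22]{BCC22} A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v Stefankovi\v c and E.~Vigoda. On mixing of Markov chains: coupling, spectral independence, and entropy factorization. \emph{Electron. J. Probab.}, 2022.

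\bibitem[BLO26]{BLO26} M.~Boban, A.~Li and S.~Oveis Gharan. Rank-1-perturbed trickledown theorems: Mixing time of Glauber dynamics for the Sherrington-Kirkpatrick model up to $\beta\le\frac12+\varepsilon$. arXiv:2609.13138.

\bibitem[CE22]{CE22} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.

\bibitem[CL26]{CL26} X.~Chen and K.~Liu. Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis. arXiv:2609.19514.

\bibitem[CLV21]{CLV21} Z.~Chen, K.~Liu and E.~Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. \emph{STOC}, 2021.

\bibitem[CMT15]{CMT15} P.~Caputo, G.~Menz and P.~Tetali. Approximate tensorization of entropy at high temperature. arXiv:1405.0608.

\bibitem[DGJ09]{DGJ09} M.~Dyer, L.~A.~Goldberg and M.~Jerrum. Matrix norms and rapid mixing for spin systems. \emph{Ann. Appl. Probab.}, 2009.

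\bibitem[Dob70]{Dob70} R.~L.~Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.}, 1970.

\bibitem[DS96]{DS96} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.}, 1996.

\bibitem[GZ26]{GZ26} Guo and Zhang. Preprint on approximating partition functions of spin systems on planar graphs, 2026, Lemma~6; cited here as reported in \cite{CL26}.

\bibitem[Hay06]{Hay06} T.~P.~Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. \emph{FOCS}, 2006.

\bibitem[Kas11]{Kas11} M.~Kassabov. Subspace arrangements and property T. \emph{Groups Geom. Dyn.}, 2011.

\bibitem[LL26]{LL26} J.~Leake and A.~Li. Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model. arXiv:2611.05228.

\bibitem[LO25]{LO25} J.~Leake and S.~Oveis Gharan. Trickle-down theorems via C-Lorentzian polynomials II: pairwise spectral influence and improved Dobrushin's condition. arXiv:2510.06549.

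\bibitem[LY93]{LY93} S.~L.~Lu and H.-T.~Yau. Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. \emph{Comm. Math. Phys.}, 1993.

\bibitem[Mar15]{Mar15} K.~Marton. Logarithmic Sobolev inequalities in discrete product spaces: a proof by a transportation cost distance. arXiv:1507.02803.

\bibitem[MY26]{MY26} T.~Miao and Y.~Yin. Sampling matchings in near-linear time. arXiv:2609.21936.

\bibitem[OR07]{OR07} F.~Otto and M.~G.~Reznikoff. A new criterion for the logarithmic Sobolev inequality and two applications. \emph{J. Funct. Anal.}, 2007.

\bibitem[Rot81]{Rot81} O.~S.~Rothaus. Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 1981.

\bibitem[SY25]{SY25} J.~Salez and P.~Youssef. Intrinsic regularity in the discrete log-Sobolev inequality. Preprint, 2025.

\end{thebibliography}

\appendix
\section{A Mean-field Example}\label{app:meanfield}
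We prove part 2 of Theorem~\ref{thm:lower}. Fix $\eps\le1/4$ and $b\le1/8$. Define $\mu$ on $\{0,1\}^d$ by
\[
\mu(x)\propto\prod_{j=0}^{|x|-1}\frac{\psi(j/d)}{1-\psi(j/d)},\qquad \psi(s)=\min\Big\{\frac12,\ \max\{b,\ (1-\eps)s-\eps\}\Big\},
\]
where $|x|$ is the number of ones. If exactly $j$ of the other spins are $1$, then $x_v=1$ with conditional probability $\psi(j/d)\in[b,\frac12]$. So $\mu$ is connected and $b$-marginally bounded. Since $\psi$ is $(1-\eps)$-Lipschitz, \eqref{eq:bits} gives $\cI(u,v)\le(1-\eps)/d$, and thus $\lambda_{\max}(\cI)\le1-\eps$.

Let $\nu$ be the uniform distribution and $f=\sqrt{\nu/\mu}$. Write $\psi_v=\psi(\frac1d\sum_{u\ne v}x_u)$. Under $\nu$ this converges in probability to $\psi(\frac12)=\frac12-\frac32\eps$ as $d\to\infty$. Hence
\[
\cE_v(f)=\E_\nu\Big[\frac12-\sqrt{\psi_v(1-\psi_v)}\Big]\le2\,\E_\nu\Big[\Big(\frac12-\psi_v\Big)^2\Big]=\frac92\eps^2+o(1).
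\]
Now put $J(m)=\int_0^m\log\frac{s(1-\psi(s))}{(1-s)\psi(s)}\,ds$. By Stirling's formula, uniformly in $j$,
\[
\mu(|x|=j)=\exp\big(-d\,(J(j/d)-\min J)+o(d)\big).
\]
Both measures are exchangeable, so $\Ent(f^2)$ is the relative entropy between the two laws of $|x|$. This equals $d\,(J(\frac12)-\min J)+o(d)$. On $[b,\frac12]$ we have $\psi(s)\le\max\{b,s-\eps\}\le s$, and therefore
\[
J(\tfrac12)-J(b)\ge\int_b^{1/2}\log\frac s{\max\{b,s-\eps\}}\,ds=\int_{1/2-\eps}^{1/2}\log s\,ds-\eps\log b\ge\eps\log\frac1{4b}.
\]
So $\Ent(f^2)\big/\sum_v\cE_v(f)\ge\frac2{9\eps}\log\frac1{4b}-o(1)$, which exceeds $\frac1{5\eps}\log\frac1{4b}$ for large $d$. \qed

\end{document}
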